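# Vortex energies without the ball construction: a short proof of the Crismale–De Luca–Scala theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, De Luca and Scala computed the Γ-limit of a Mumford–Shah energy for circle-valued maps in the critical and supercritical vortex regimes. We give a short, self-contained proof. The lower bound comes from averaging the squared winding number over all circles and applying Plancherel's theorem. It needs neither a ball construction nor a density theorem in $SBV$. The upper bound comes from placing vortices independently at random and computing one variance.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2=\mathbb C$ be bounded, open and Lipschitz, and let $\Omega'\Subset\Omega$ be open. Put $K=\overline{\Omega'}$, $L=|\log\varepsilon|$ and $a^\perp=(-a_2,a_1)$. A map $u\in SBV^2(\Omega;\mathbb S^1)$ is *admissible* if its jump set satisfies $\overline{S_u}\subset K$. Its energy is
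$$F_\varepsilon(u)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac1\varepsilon\mathcal H^1(S_u).$$
Set $j(u)=\operatorname{Im}(\bar u\nabla u)$ and $T^D_u=\frac12j(u)^\perp$. With $\tau$ the unit tangent to $S_u$, the Jacobian of [1, 2] is
$$\langle Ju,\varphi\rangle=\int_\Omega T^D_u\cdot\nabla\varphi\,dx+\frac12\int_{S_u}(u^+\wedge u^-)\,\tau\cdot\nabla\varphi\,d\mathcal H^1 .$$
The flat norm is dual to the norm $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty$ on $C_c^\infty(\Omega)$.

A *limit pair* $(\mu,T)$ consists of a finite measure $\mu\in H^{-1}(\Omega)$ supported in $K$ and a field $T\in L^2(\Omega;\mathbb R^2)$ with $-\operatorname{div}T=\pi\mu$. We write $u_\varepsilon\to(\mu,T)$ if
$$\Big\|\frac{Ju_\varepsilon}{\pi L}-\mu\Big\|_{\rm flat}\to0\qquad\text{and}\qquad \frac{T^D_{u_\varepsilon}}{L}\rightharpoonup T\ \text{ in }L^2 .$$
To keep the jumps of a recovery sequence inside $K$, we use the following condition.

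**(R)** The diameters of the connected components of $\Omega'$ have a positive lower bound.

It holds for every Lipschitz $\Omega'$, and for every connected $\Omega'$, however irregular.

**Theorem 1 (critical regime; [1, Theorem 3.3]).**

(i) If the $u_\varepsilon$ are admissible and $F_\varepsilon(u_\varepsilon)\le CL^2$, then a subsequence converges to a limit pair.

(ii) If the $u_\varepsilon$ are admissible and $u_\varepsilon\to(\mu,T)$, then
$$\liminf_{\varepsilon\to0}L^{-2}F_\varepsilon(u_\varepsilon)\ge\pi|\mu|(\Omega)+2\|T\|_2^2 .$$

(iii) For every limit pair there are $u_\varepsilon\in SBV^2(\Omega;\mathbb S^1)$ with $u_\varepsilon\to(\mu,T)$, $\overline{S_{u_\varepsilon}}\subset K+B_{o(1)}$ and
$$\limsup_{\varepsilon\to0}L^{-2}F_\varepsilon(u_\varepsilon)\le\pi|\mu|(\Omega)+2\|T\|_2^2 .$$
They can be chosen admissible if (R) holds or if $\operatorname{supp}\mu\subset\Omega'$.

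**Theorem 2 (supercritical regime; [1, Theorem 3.4]).** Let $N=N_\varepsilon\gg L$. Theorem 1 remains true with the following changes:

- the energy is scaled by $N^2$, and the limit energy is $2\|T\|_2^2$;
- convergence means $T^D_{u_\varepsilon}/N\rightharpoonup T$ in $L^2$;
- $\mu=-\pi^{-1}\operatorname{div}T$ is supported in $K$ but need not be a measure.

If no constraint is put on the jump sets, every $T\in L^2$ has a recovery sequence.

**Two necessary corrections.** We refer to the July 2024 version of [1]. It asserts the existence of admissible recovery sequences for every open $\Omega'$. Its proof mollifies $\mu$, which enlarges the support, and the assertion is false in that generality: see §4.1. Also, the supercritical statement there omits the condition $\operatorname{supp}\operatorname{div}T\subset K$, which every limit of admissible maps satisfies.

### Previous work

De Luca, Scala and Van Goethem [2] introduced the model, with $\mathcal H^1(\overline{S_u})$ in place of $\mathcal H^1(S_u)$, and treated energies of order $L$. For the Ginzburg–Landau analogues of Theorems 1 and 2, see [5, 6].

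The only proof of the two theorems that I know is that of [1]. It has four parts:

1. A density theorem reduces the problem to closed jump sets. It uses $BV$ liftings, approximation results from fracture mechanics and Whitney decompositions.
2. The ball construction of Sandier [3] and Jerrard [4] gives the lower bound.
3. An iterative modification of the balls, taken from [2], gives flat convergence of the Jacobians.
4. Vortex lattices, elliptic correctors and a cut-off of the phase in each core give the upper bound.

### What is new

Three short lemmas replace parts 1–3, and a variance computation replaces part 4. No result of [1–6] is used. In particular, the density theorem of [1] is not needed, and we do not reprove it.

The proof also gives more. Define
$$E_\varepsilon(u)=\frac12\|\nabla u\|_2^2+\frac{|D^su|(\Omega)}{2\varepsilon},\qquad G_\varepsilon(u)=\frac12\|\nabla u\|_2^2+\frac{\mathcal H^1(\overline{S_u})}{\varepsilon},$$
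where $D^su$ is the singular part of $Du$. Then $E_\varepsilon\le F_\varepsilon\le G_\varepsilon$. We prove compactness and the lower bounds for $E_\varepsilon$, and the upper bounds for $G_\varepsilon$.

This covers the surface energies $\varepsilon^{-1}\int_{S_u}|u^+-u^-|^\alpha\,d\mathcal H^1$ with $0<\alpha\le1$, which were left open in [2]. Indeed, they dominate the surface term of $E_\varepsilon$ and are negligible on our recovery sequences. The restriction $N\ll1/\varepsilon$ of [1] is also removed.

Some ingredients are adaptations of known ideas. Lemma 1 is a planar, vector-field form of the Fefferman–de la Llave decomposition of the Coulomb energy over balls [7, 8]. The inequality $d^2\ge|d|$ for integers is also the basis of [3, 4]. Lemma 3 is a variant of the usual continuity estimate for Jacobians (see [9]). Independent sampling is a standard device in potential theory.

### Elementary facts

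Since $|u|=1$, we have $\nabla u=iu\,j(u)$, so $|j(u)|=|\nabla u|$. For circle-valued $BV$ maps, the product rule gives
$$j(uv)=j(u)+j(v),\qquad j(\bar u)=-j(u),\qquad |D^s(uv)|\le|D^su|+|D^sv|. \tag{1}$$
Let $\omega(u)=\frac1{2\pi}\operatorname{curl}j(u)$. Since $|u^+\wedge u^-|\le|u^+-u^-|$,
$$\|Ju-\pi\omega(u)\|_{\rm flat}\le\tfrac12|D^su|(\Omega). \tag{2}$$
If $u$ is admissible, then $\omega(u)$ is supported in $K$. This is because $u$ is $H^1$ on $\Omega\setminus K$, where $\operatorname{curl}j(u)=2\det\nabla u=0$.

We always write $T=\frac12j^\perp$. Then $2\|T\|_2^2=\frac12\|j\|_2^2$, and $-\operatorname{div}T=\pi\mu$ means $\operatorname{curl}j=2\pi\mu$.

## 2. Compactness and the lower bound

Let $e_\theta=(\cos\theta,\sin\theta)$. For $a\in L^2(\mathbb R^2;\mathbb R^2)$ define
$$d_ra(x)=\frac r{2\pi}\int_0^{2\pi}a(x+re_\theta)\cdot e_\theta^\perp\,d\theta,\qquad Q_\beta(a)=\int_0^\beta\|d_ra\|_2^2\,\frac{dr}{r^3}.$$
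Thus $2\pi\,d_ra(x)$ is the circulation of $a$ around $\partial B_r(x)$. The operator $d_r$ is a convolution with a finite measure, so it is bounded on $L^2$. Fields on $\Omega$ are extended by zero.

**Lemma 1.** $Q_\infty(a)\le\frac12\|a\|_2^2$.

*Proof.* Let $\mathsf J_0,\mathsf J_1$ be the Bessel functions. The Fourier multiplier of $d_r$ is
$$\frac r{2\pi}\int_0^{2\pi}e^{ir\xi\cdot e_\theta}e_\theta^\perp\,d\theta=ir\,\mathsf J_1(r|\xi|)\frac{\xi^\perp}{|\xi|}.$$
By Plancherel's theorem, $Q_\infty(a)\le\|a\|_2^2\int_0^\infty\mathsf J_1(t)^2\,dt/t$. The identities $\mathsf J_0'=-\mathsf J_1$ and $\mathsf J_1'=\mathsf J_0-\mathsf J_1/t$ give $(\mathsf J_0^2+\mathsf J_1^2)'=-2\mathsf J_1^2/t$. Since $\mathsf J_0(0)=1$ and $\mathsf J_1(0)=0$, the integral is at most $\frac12$. ∎

Fix $r_0=\frac14\operatorname{dist}(K,\partial\Omega)$ and $U=K+B_{2r_0}$. For an admissible $u$ and $0<r<r_0$, write
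$$j=j(u),\qquad\omega=\omega(u),\qquad s=|D^su|(\Omega),\qquad \omega_r=\omega*\frac{\mathbf 1_{B_r}}{\pi r^2}.$$
Then $\omega_r$ is supported in $K+\overline B_{r_0}\subset U$. Stokes' theorem, applied to mollifications of $j$, gives
$$\pi r^2\omega_r=d_rj\quad\text{in }U. \tag{3}$$

The next lemma says that $d_rj$ is nearly integer-valued.

**Lemma 2.** $\displaystyle\int_U\operatorname{dist}(d_rj,\mathbb Z)\,dx\le\frac\pi2\,rs$.

*Proof.* Let $v$ be a smooth complex function and $a$ a smooth real vector field. Put $\gamma(\theta)=x+re_\theta$ and $A(\theta)=\int_0^\theta a(\gamma)\cdot\gamma'$. Then
$$\big(e^{-iA}v(\gamma)\big)'=e^{-iA}(\nabla v-iav)(\gamma)\cdot\gamma',\qquad A(2\pi)=2\pi\, d_ra(x).$$
Integrate in $\theta$, take absolute values, and integrate in $x$:
$$\int_U|v(x+re_0)|\,\big|e^{-2\pi i\,d_ra(x)}-1\big|\,dx\le2\pi r\int_{U+B_r}|\nabla v-iav|\,dx .$$
Now take $v=u*\rho_\delta$ and $a=j*\rho_\delta$, where $\rho_\delta$ is a standard mollifier. On $U+B_r$,
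$$\nabla v-iav=D^su*\rho_\delta+i\big((ju)*\rho_\delta-av\big),$$
and the last term tends to $0$ in $L^1$ as $\delta\to0$. Fatou's lemma gives
$$\int_U|e^{-2\pi i\,d_rj}-1|\,dx\le2\pi rs.$$
Finally, $|e^{-2\pi it}-1|=2|\sin\pi t|\ge4\operatorname{dist}(t,\mathbb Z)$. ∎

**Lemma 3.** $\|\omega-\omega_r\|_{\rm flat}\le C\big(s+\|j\|_2\sqrt{r\,|Du|(\Omega)}\big)$, where $C=C(r_0)$.

*Proof.* After multiplying by a fixed cut-off function, it suffices to test with $\varphi\in C_c^\infty(U)$. For $|z|<r$, let $w=u(\cdot+z)\,\bar u$ on $U$. By (1), $j(w)=j(\cdot+z)-j$ and $|D^sw|(U)\le2s$. The imaginary part of the identity $Dw=iw\,j(w)+D^sw$ can be written as
$$j(w)=D(\operatorname{Im}w)+(1-\operatorname{Re}w)\,j(w)-\operatorname{Im}D^sw .$$
The first term on the right has zero curl. Moreover,
$$\int_U(1-\operatorname{Re}w)^2\le2\int_U|u(\cdot+z)-u|\le2r\,|Du|(\Omega).$$
By the Cauchy–Schwarz inequality,
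$$2\pi\,|\langle\omega(\cdot+z)-\omega,\varphi\rangle|\le\|\nabla\varphi\|_\infty\Big(2\|j\|_2\sqrt{2r\,|Du|(\Omega)}+2s\Big).$$
Average over $z\in B_r$. ∎

**Proposition 4.** Let $u$ be admissible with $E_\varepsilon(u)\le ML^2$, and put $\beta=L^{-4}$. For small $\varepsilon$ there is $\nu\in L^1(U)$ such that
$$\pi(L-5\log L)\,\|\nu\|_1\le Q_\beta(j(u))+\frac{\pi E_\varepsilon(u)}L,\qquad \|Ju-\pi\nu\|_{\rm flat}\le C_ML^{-1/2}. \tag{4}$$

*Proof.* Every real $t$ satisfies $|t|\le t^2+\operatorname{dist}(t,\mathbb Z)$. Hence (3) and Lemma 2 give
$$\pi r^2\|\omega_r\|_1\le\|d_rj\|_2^2+\tfrac\pi2rs .$$
Integrate against $dr/r^3$ over $(\varepsilon L,\beta)$, and use $s\le2\varepsilon E_\varepsilon(u)$:
$$\pi\int_{\varepsilon L}^\beta\|\omega_r\|_1\,\frac{dr}r\le Q_\beta(j)+\frac{\pi E_\varepsilon(u)}L .$$
Since $\int_{\varepsilon L}^\beta dr/r=L-5\log L$, some $\nu=\omega_r$ with $r<\beta$ satisfies the first estimate. The second follows from (2) and Lemma 3, because $\|j\|_2+|Du|(\Omega)\le C_ML$ and $s\le2M\varepsilon L^2$. ∎

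**Proof of Theorem 1(i).** Let $E_\varepsilon(u_\varepsilon)\le CL^2$, put $a_\varepsilon=j(u_\varepsilon)/L$, and take $\nu_\varepsilon$ from Proposition 4. Along a subsequence, $a_\varepsilon\rightharpoonup j$ in $L^2$ for some field $j$.

By (4) and Lemma 1, $\nu_\varepsilon/L$ is bounded in $L^1(U)$. A further subsequence converges weakly-$*$ to a measure $\mu$ on $\overline U$. By Arzelà–Ascoli, it converges in the flat norm.

By (4) and (2), both $Ju_\varepsilon/(\pi L)$ and $\omega(u_\varepsilon)/L$ tend to $\mu$ in the flat norm. Therefore $\operatorname{supp}\mu\subset K$ and $\operatorname{curl}j=2\pi\mu$. In particular, $\mu\in H^{-1}(\Omega)$. ∎

**Proof of Theorem 1(ii).** We may assume the lower limit is finite, and pass to a subsequence that attains it. In the notation above, (4) gives
$$\pi|\mu|(\Omega)\le\liminf Q_\beta(a_\varepsilon).$$
Since $Q_\beta^{1/2}$ is a seminorm, Lemma 1 gives
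$$Q_\beta(a_\varepsilon)^{1/2}\le Q_\beta(j)^{1/2}+2^{-1/2}\|a_\varepsilon-j\|_2 .$$
Here $Q_\beta(j)\to0$, because $\beta\to0$ and $Q_\infty(j)<\infty$. By weak convergence,
$$\pi|\mu|(\Omega)\le\liminf\tfrac12\|a_\varepsilon-j\|_2^2=\liminf\tfrac12\|a_\varepsilon\|_2^2-\tfrac12\|j\|_2^2\le\liminf\frac{E_\varepsilon(u_\varepsilon)}{L^2}-2\|T\|_2^2 .\qquad∎$$

Compactness and the lower bound in Theorem 2 follow at once from $2\|T_u^D\|_2^2\le E_\varepsilon(u)$ and $\operatorname{supp}\omega(u)\subset K$.

## 3. The upper bound

Let $\Theta(x)=x^\perp/|x|^2$, so that $\operatorname{curl}\Theta=2\pi\delta_0$. Our vortex is
$$V_\varepsilon(x)=\begin{cases}x/|x|,&|x|>\varepsilon,\\ 1,&|x|\le\varepsilon.\end{cases}$$
It jumps only on $\partial B_\varepsilon$, and $j(V_\varepsilon)=\Theta_\varepsilon:=\Theta\,\mathbf 1_{\{|x|>\varepsilon\}}$.

**Proposition 5.** Let $j\in L^2(\Omega;\mathbb R^2)$ satisfy $\operatorname{curl}j=2\pi f$ with $f\in C_c^\infty(\Omega)$, and let $N=N_\varepsilon\to\infty$. There are $u_\varepsilon\in SBV^2(\Omega;\mathbb S^1)$ such that
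$$\overline{S_{u_\varepsilon}}\subset\operatorname{supp}f+\overline B_\varepsilon,\qquad\mathcal H^1(\overline{S_{u_\varepsilon}})\le C\varepsilon N,\qquad \frac{j(u_\varepsilon)}N\to j\ \text{ in distributions},$$
and
$$\frac12\Big\|\frac{j(u_\varepsilon)}N-j\Big\|_2^2\le\pi\|f\|_1\frac LN+o\Big(1+\frac LN\Big).$$

*Proof.* **The curl-free part.** The field $h=j-\Theta*f$ is curl-free. On each component of $\Omega$, choose a point $p_l$ inside each of its finitely many holes. Matching the periods of $h$ gives
$$h=\nabla\phi+\sum_lc_l\,\Theta(\cdot-p_l),\qquad\phi\in H^1,\quad c_l\in\mathbb R.$$
Take smooth $\phi_\varepsilon\to\phi$ in $H^1$ and set
$$g_\varepsilon=e^{iN\phi_\varepsilon}\prod_l\Big(\frac{x-p_l}{|x-p_l|}\Big)^{\lfloor Nc_l\rfloor}.$$
Then $g_\varepsilon$ is smooth and $j(g_\varepsilon)/N\to h$ in $L^2$. If $f=0$, take $u_\varepsilon=g_\varepsilon$.

**The vortices.** Let $m=\|f\|_1>0$ and $n=\lfloor Nm\rfloor$. Let $X_1,\dots,X_n$ be independent random points with density $|f|/m$, and let $\sigma_k=\operatorname{sign}f(X_k)$. Define
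$$u_\varepsilon=g_\varepsilon\prod_{k=1}^nV_\varepsilon(\cdot-X_k)^{\sigma_k}.$$
This map is smooth outside $n$ circles of radius $\varepsilon$ centred in $\operatorname{supp}f$. That proves the claims about the jump set.

The fields $Y_k=\sigma_k\Theta_\varepsilon(\cdot-X_k)$ are independent and satisfy
$$\mathbb EY_k=\frac{\Theta_\varepsilon*f}m,\qquad\|Y_k\|_{L^2(\Omega)}^2\le2\pi L+C,\qquad\|Y_k\|_{L^1(\Omega)}\le C .$$
By (1), $j(u_\varepsilon)/N=b_\varepsilon+Z_\varepsilon$, where
$$b_\varepsilon=\frac{j(g_\varepsilon)}N+\frac n{Nm}\,\Theta_\varepsilon*f,\qquad Z_\varepsilon=\frac1N\sum_{k=1}^n(Y_k-\mathbb EY_k).$$
Since $\Theta_\varepsilon*f\to\Theta*f$ uniformly, the deterministic field $b_\varepsilon$ tends to $j$ in $L^2(\Omega)$.

Fix fields $\psi_1,\psi_2,\dots$ with $\|\psi_l\|_\infty\le2^{-l}$ whose span is dense in $C(\overline\Omega;\mathbb R^2)$. Variances of independent variables add, so
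$$\mathbb E\|Z_\varepsilon\|_2^2\le\frac mN(2\pi L+C),\qquad\mathbb E\sum_l\langle Z_\varepsilon,\psi_l\rangle^2\le\frac CN .$$
Hence, for each $\varepsilon$, some choice of the points satisfies
$$\frac NL\|Z_\varepsilon\|_2^2+\sqrt N\sum_l\langle Z_\varepsilon,\psi_l\rangle^2\le2\pi m+\frac CL+\frac C{\sqrt N}.$$
The bound on the first term gives the $L^2$ estimate. The bound on the second, together with $\|Z_\varepsilon\|_1\le C$, shows that $Z_\varepsilon\to0$ in distributions. ∎

It remains to approximate a general $\mu$ by smooth functions. Mollification does this. The next lemma is needed only to keep the supports inside $\Omega'$.

**Lemma 6.** Assume (R). Let $\mu\in H^{-1}(\Omega)$ be supported in $K$, and let $M=|\mu|(\Omega)$, with $M=\infty$ if $\mu$ is not a measure. Then $\mu$ lies in the $H^{-1}$-closure of
$$\mathcal C=\{f\in C_c^\infty(\Omega'):\|f\|_1\le M\}.$$

*Proof.* We first claim that $\langle\mu,\psi\rangle=0$ whenever $\psi\in H^1_0(\Omega)$ vanishes a.e. on $\Omega'$.

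By (R), there is $\rho_0>0$ such that every circle centred in $K$ with radius less than $\rho_0$ contains an arc lying in $\Omega'$. The one-dimensional Poincaré inequality on these circles gives
$$\int_{B_{3\delta}(x)}\psi^2\le C\delta^2\int_{B_{3\delta}(x)}|\nabla\psi|^2\qquad(x\in K,\ 3\delta<\rho_0).$$
Summing over a maximal $\delta$-separated subset of $K$ gives $\|\psi\|_{L^2(K+B_{2\delta})}\le C\delta$. Take cut-off functions $\eta_\delta\in C_c^\infty(K+B_{2\delta})$, equal to $1$ near $K$, with $|\nabla\eta_\delta|\le C/\delta$. Then $\eta_\delta\psi$ is bounded in $H_0^1$ and tends to $0$ in $L^2$. Therefore $\langle\mu,\psi\rangle=\langle\mu,\eta_\delta\psi\rangle\to0$, which proves the claim.

We may assume $\mu\ne0$. Since $\mathcal C$ is convex, by Hahn–Banach it suffices to show that
$$\langle\mu,\psi\rangle\le\sup_{f\in\mathcal C}\int f\psi\qquad\text{for all }\psi\in H^1_0(\Omega).$$
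Let $t=\|\psi\|_{L^\infty(\Omega')}$. If $t=0$, the claim applies. Otherwise the supremum equals $Mt$, which we may assume finite. Let $\psi_t$ be the truncation of $\psi$ at $\pm t$. The claim, applied to $\psi-\psi_t$, gives
$$\langle\mu,\psi\rangle=\langle\mu,\psi_t\rangle=\lim_{\delta\to0}\int(\mu*\rho_\delta)\,\psi_t\le Mt.\qquad∎$$

**Proof of the upper bounds in Theorems 1 and 2.** For Theorem 1 put $N=L$. Let $T=\frac12j^\perp$, so that $\operatorname{curl}j=2\pi\mu$.

Mollification gives $f_k\in C_c^\infty(K+B_{1/k})$ with $f_k\to\mu$ in $H^{-1}$ and $\|f_k\|_1\le|\mu|(\Omega)$. If $\operatorname{supp}\mu\subset\Omega'$, these functions are supported in $\Omega'$ for large $k$. If (R) holds, take instead $f_k\in C_c^\infty(\Omega')$ from Lemma 6.

Solve $\Delta w_k=2\pi(f_k-\mu)$ in $H^1_0(\Omega)$, and put $j_k=j+(\nabla w_k)^\perp$. Then $j_k\to j$ in $L^2$ and $\operatorname{curl}j_k=2\pi f_k$. Since $L/N$ is bounded, Proposition 5 gives maps $u^k_\varepsilon$ with $j(u_\varepsilon^k)/N\rightharpoonup j_k$ in $L^2$ and
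$$\limsup_{\varepsilon\to0}\frac{G_\varepsilon(u^k_\varepsilon)}{N^2}\le\frac12\|j_k\|_2^2+\begin{cases}\pi|\mu|(\Omega),&N=L,\\0,&N\gg L.\end{cases}$$
If $\operatorname{supp}f_k\subset\Omega'$, these maps are admissible for small $\varepsilon$.

The weak topology of $L^2$ is metrizable on bounded sets. A diagonal choice $k=k(\varepsilon)\to\infty$ therefore gives $T^D_{u_\varepsilon}/N\rightharpoonup T$, together with the required bounds on the energy and the jump sets.

When $N=L$, flat convergence of the Jacobians is automatic. Apply Theorem 1(i) with a slightly larger $\Omega'$, and note that $T$ determines $\mu$.

For the last sentence of Theorem 2, take any $j_k\in C_c^\infty(\Omega;\mathbb R^2)$ converging to $j$ in $L^2$. ∎

This completes the proofs of Theorems 1 and 2.

## 4. Complements

### 4.1. Some condition on $\Omega'$ is necessary

Let $\Omega=B_3$. Let $\Sigma\subset[0,1]\times\{0\}$ be the middle-thirds Cantor set, and let $\mu$ be its Cantor probability measure. Since $\mu(B_r(x))\le Cr^{\log2/\log3}$, the logarithmic energy of $\mu$ is finite. Thus $\mu\in H^{-1}(\Omega)$, and we can choose $T\in L^2$ with $-\operatorname{div}T=\pi\mu$.

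Let $D_k$ be the open discs whose diameters are the gaps of $\Sigma$. Points have zero capacity, so there are $\psi_k\in C_c^\infty(D_k;[0,1])$ with $\|\nabla\psi_k\|_2\le2^{-k}$ and $\psi_k=1$ on a smaller concentric open disc $D_k'$. Put $\Omega'=\bigcup_kD_k'$. Then $K=\Sigma\cup\bigcup_k\overline{D_k'}$, so $(\mu,T)$ is a limit pair. We show that no admissible sequence converges to it.

Take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $B_2$. The functions $\chi_n=\zeta-\sum_{k\le n}\psi_k$ take values in $[0,1]$, equal $1$ on $\Sigma$, and converge in $H_0^1$ to some $\chi$. Hence $\chi_n^2\rightharpoonup\chi^2$ in $H^1_0$, and
$$\int_\Omega T\cdot\nabla(\chi^2)=\lim_n\pi\int\chi_n^2\,d\mu=\pi .$$

Now let $u$ be admissible. Since $\mathcal H^1(\Sigma)=0$, the measure $D^su$ is concentrated on $\bigcup_k\overline{D_k'}$. So $\chi_nD^su\to0$ in total variation. It follows that $\chi u\in H^1_0(\Omega;\mathbb C)$, with gradient $u(\nabla\chi+i\chi j(u))$. Therefore
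$$\int_\Omega T_u^D\cdot\nabla(\chi^2)=-\int_\Omega\det\nabla(\chi u)=0 .$$
Thus $T$ is not a weak limit of multiples of fields $T^D_u$ with $u$ admissible.

### 4.2. The subcritical regimes

The same estimates handle the lower energy regimes considered in [1, 2].

**Corollary 7.** Let $\Omega'\Subset\Omega$ be any open set, and let either $N\equiv1$ or $1\ll N\ll L$. On admissible maps, each of $E_\varepsilon,F_\varepsilon,G_\varepsilon$, divided by $NL$, Γ-converges to $\pi|\mu|(\Omega)$ under flat convergence of $Ju_\varepsilon/(\pi N)$ to $\mu$. Sequences of bounded scaled energy have convergent subsequences. The limits are the finite measures on $K$ if $N\to\infty$, and the finite integer combinations of Dirac masses in $K$ if $N\equiv1$.

*Proof.* By (4) and Lemma 1,
$$\pi(L-5\log L)\|\nu_\varepsilon\|_1\le(1+\pi/L)E_\varepsilon(u_\varepsilon).$$
Together with the flat estimate in (4), this gives compactness and the lower bound.

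Let $N\equiv1$ and $r<r_0$. Convolution with $\mathbf 1_{B_r}$ maps $L^\infty$ boundedly into $W^{1,\infty}$. So flat convergence implies $\omega(u_\varepsilon)*\mathbf 1_{B_r}\to\mu*\mathbf 1_{B_r}$ in $L^1(U)$. By Lemma 2, $\mu(B_r(x))\in\mathbb Z$ for a.e. $x$. Shrinking such discs to a point shows that every atom of $\mu$ has integer mass. The non-atomic part $\mu'$ then also satisfies $\mu'(B_r(x))\in\mathbb Z$ for a.e. $x$. But $\sup_x|\mu'|(B_r(x))<1$ for small $r$. Hence $\mu'*\mathbf 1_{B_r}=0$ for all small $r$, and $\mu'=0$.

For the upper bound, weak-$*$ approximation without increase of mass reduces the problem to two cases.

- If $N\to\infty$, we may take $\mu=f\in C_c^\infty(\Omega')$. Apply Proposition 5 to $j=\Theta*f$.
- If $N\equiv1$, we may take $\mu=\sum_{k=1}^n\sigma_k\delta_{x_k}$ with $\sigma_k=\pm1$ and distinct $x_k\in\Omega'$. The map $\prod_kV_\varepsilon(\cdot-x_k)^{\sigma_k}$ has energy $\pi nL+O(1)$.

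In both cases the scaled Jacobians converge to $\mu$ in distributions, and hence in the flat norm by compactness. ∎
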